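\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\def\Difffor{\widehat{\mathrm{Diff}}(\mathbb C,0)}
\def\C{\mathbb C}
\def\Xb{\overline X}
\def\db{\bar\partial}
\numberwithin{equation}{section}

\begin{document}

\title[Formal holonomy of quasi-projective manifolds]
{A short proof of the factorization theorem for formal holonomy of quasi-projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37F75; 14F35}
\keywords{Quasi-projective groups; formal diffeomorphisms; logarithmic forms.}

\begin{abstract}
Claudon, Loray, Pereira and Touzet showed that a representation of a quasi-projective group by formal diffeomorphisms of one variable, unless its image is virtually abelian, comes from an orbicurve up to a finite center. We give a simpler proof. For representations tangent to the identity, the map to the curve is read off from two coefficients of a flat connection. The compact and non-compact cases are treated together.
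\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}
Write $\Difffor$ for the group of formal series $a_1z+a_2z^2+\cdots$, $a_1\neq0$, under composition. This note gives a new proof of the following theorem of Claudon, Loray, Pereira and Touzet \cite[Theorem A]{CLPT}.

\begin{THM}\label{THM:A}
Let $X$ be a connected quasi-projective manifold and let $\rho:\pi_1(X)\to\Difffor$ be a homomorphism whose image $G$ is not virtually abelian. Then the center $Z(G)$ is finite, and the induced homomorphism $\rho':\pi_1(X)\to G/Z(G)$ factors through an orbicurve.
\end{THM}

An orbicurve is a smooth algebraic curve $C$ with multiplicities $m_p\ge1$, almost all equal to $1$. A morphism from $X$ to it is a non-constant algebraic map $f:X\to C$ such that $m_p$ divides the divisor $f^*p$ for every $p$. To factor through an orbicurve is to factor through $f_*:\pi_1(X)\to\pi_1^{orb}(C)$ for such a map.

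\subsection{Context}
Such representations arise as holonomy of algebraic leaves of codimension one foliations. The compact K\"ahler case is \cite[Theorem D]{leaves}. The proof in \cite{CLPT}, the only one we know in the quasi-projective case, distinguishes three situations, according to the linear part $\lambda(\gamma)=\rho(\gamma)'(0)$ and the monodromy at infinity.

If $\lambda$ has infinite image, it combines the structure theorem for characteristic varieties \cite{Arapura,ACM} with Deligne's theorem on the radical of monodromy groups \cite{Deligne}. Otherwise $\lambda$ becomes trivial on a finite cover. If $\rho$ then extends to a compactification, the proof quotes the compact case, which also relies on Deligne's theorem. If it does not extend, the proof studies the holonomy near the boundary, and uses Mumford's theorem on negative definite divisors, a Lefschetz theorem, a ramified covering that disconnects the boundary, the Hodge index theorem and Totaro's fibration criterion \cite{Totaro}.

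Of these ingredients we keep only the first, \cite[Theorem 1]{ACM}, and only for infinite linear part. Something of this kind is needed there, since the maps $z\mapsto az/(1+bz)$ form a copy of the affine group inside $\Difffor$. Our other tools are textbook results, chiefly the logarithmic de Rham theorem and the $\partial\db$-lemma on a projective manifold.

\subsection{Strategy of proof}
We look for a rational map to a curve on whose general fiber $\rho$ has finite image. For infinite linear part, \cite[Theorem 1]{ACM} provides a candidate, as in \cite{CLPT}. A second application of the same theorem then takes the place of Deligne's.

The main change concerns trivial linear part. We realize $\rho$ by a flat connection form which is logarithmic and $\partial$-closed. Its $(1,0)$-part $\theta$ then satisfies $[\theta,\theta]=0$. Commuting vector fields in one variable are proportional, so $\theta=h\,\xi$ for a closed scalar $1$-form $\xi$. If $h_n$ is the first non-constant coefficient of $h$, then $\partial h_n/\xi$ is a rational function, and it is the map we want.

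Several of the ideas are borrowed. Working in the kernel of $\partial$ is the device behind formality \cite{DGMS}; see \cite{GM,Simpson} for its use with flat connections, and \cite{Morgan} for the homotopy theory of open varieties. The last step of Lemma \ref{L:ddbar} is an easy case of a result of Liu, Rao and Wan \cite{LRW}, proved by Noguchi's method \cite{Noguchi}. Bounding the rank of $\theta$ by the dimension of abelian subalgebras is familiar from harmonic maps \cite{CT}, and getting a first integral from two proportional closed forms goes back to Castelnuovo and de Franchis. Related results on $\mathfrak{sl}_2$-valued flat connections are in \cite{MPPS}. The descent from a finite cover in Section \ref{S:proof} follows \cite{CLPT}.

\section{Representations with infinite linear part}

\subsection{Pencils}
All manifolds are connected. We use two standard facts about quasi-projective manifolds. First, the inclusion of a dense Zariski open subset is surjective on $\pi_1$, with kernel normally generated by meridians of the removed hypersurfaces. Second, a dominant morphism induces a map on $\pi_1$ whose image has finite index.

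A \emph{pencil} on $X$ is a dominant rational map $f$ to a smooth projective curve, with irreducible general fiber. By Stein factorization, every non-constant rational map to a curve is a pencil followed by a map of curves. Over a small enough affine open subset $C^\circ$ of the curve, the domain of definition of $f$ is a topological fiber bundle $X^\circ\to C^\circ$ with connected fiber $F$ \cite[Corollaire 5.1]{Verdier}. Hence there is an exact sequence
\begin{equation}\label{E:homotopy}
\pi_1(F)\longrightarrow\pi_1(X^\circ)\longrightarrow\pi_1(C^\circ)\longrightarrow1,
\end{equation}
in which $\pi_1(C^\circ)$ is free. Let $N_f$ be the image of $\pi_1(F)$ in $\pi_1(X)$. It is a normal subgroup, and it does not change if $F$ is replaced by a dense Zariski open subset.

\begin{lemma}\label{L:pencil}
Let $f$ be a pencil, and let $\tau$ be a homomorphism on $\pi_1(X)$ which has infinite image and is trivial on $N_f$.
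\begin{enumerate}
\item Any pencil $f'$ with $\tau(N_{f'})=1$ has the same general fibers as $f$. In particular $N_{f'}=N_f$.
\item The homomorphism $\tau$ factors through an orbicurve.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a locally closed algebraic submanifold of the domain of $f$, with $\tau(\pi_1(Z))=1$. Then $f$ is constant on $Z$. Otherwise $\pi_1(Z\cap X^\circ)$ would map onto a finite index subgroup of $\pi_1(C^\circ)$, and $\tau$ would have finite image by \eqref{E:homotopy}. Applying this to the general fibers of $f'$ gives (1).

For (2), resolve the indeterminacy of $f$ by a sequence of blow-ups $\mu:X'\to X$ with smooth centers. This changes neither $\pi_1$ nor $N_f$. By the previous paragraph, $f\circ\mu$ is constant on every irreducible curve contracted by $\mu$. It is therefore constant on the fibers of $\mu$, which are connected and projective. So $f$ is a morphism on $X$.

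Put $C=f(X)$, and let $m_p$ be the gcd of the multiplicities of the components of $f^*p$. We may assume that $m_p=1$ on $C^\circ$. A meridian of a component of multiplicity $e$ maps to the $e$-th power of a meridian of $p$. Dividing \eqref{E:homotopy} by the meridians of $X-X^\circ$ thus gives $\pi_1(X)/N_f=\pi_1^{orb}(C)$.
\end{proof}

\subsection{Twisted cocycles}
For a character $\chi$ of a group, $\C_\chi$ denotes the corresponding one-dimensional module. The next statement is the theorem of Artal Bartolo, Cogolludo-Agust\'in and Matei \cite[Theorem 1]{ACM}, applied to a component through $\chi$ of the $k$-th characteristic variety.

\begin{thm}\label{T:ACM}
Let $\chi:\pi_1(X)\to\C^*$ have infinite image, and suppose that $k=\dim H^1(\pi_1(X),\C_\chi)$ is positive. Then there are a morphism $g:X\to C$ onto an orbicurve and a character $\chi_0$ of $\pi_1^{orb}(C)$ such that $\chi=\chi_0\circ g_*$ and $\dim H^1(\pi_1^{orb}(C),\C_{\chi_0})\ge k$.
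\end{thm}

We use it through a known consequence, see \cite{ACM} and \cite[Theorem 4.1]{CP}.

\begin{cor}\label{C:ACM}
Under the same hypotheses, there is a pencil $f$ such that $\chi$ and all cocycles $\pi_1(X)\to\C_\chi$ are trivial on $N_f$.
\end{cor}

\begin{proof}
The image of $g_*$ has finite index, so $g^*$ is injective on $H^1$. By dimension it is bijective. Hence every cocycle is a pull-back, and vanishes on $\ker g_*$. Take for $f$ the Stein factorization of $g$.
\end{proof}

Our cocycles will come from leading coefficients. If $u(z)=z+cz^{l+1}+\cdots$ with $l\ge1$, and $g(z)=az+\cdots$, then
\begin{equation}\label{E:conj}
g\circ u\circ g^{-1}(z)=z+a^{-l}c\,z^{l+1}+\cdots.
\end{equation}

\begin{lemma}\label{L:cocycle}
Let $\rho:\Gamma\to\Difffor$ be a homomorphism whose linear part $\lambda$ has infinite image. Let $K\subset\ker\lambda$ be a normal subgroup of $\Gamma$ with $\rho(K)\ne1$, and suppose that $\Gamma/K$ is abelian or virtually free. Then, for some $l\ge1$, there is a cocycle $\Gamma\to\C_{\lambda^{-l}}$ which does not vanish identically on $K$. Its class is nonzero.
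\end{lemma}

\begin{proof}
Take $l\geq 1$ maximal such that $\rho(\gamma)=z+c(\gamma)z^{l+1}+\cdots$ for all $\gamma\in K$, and put $\chi=\lambda^{-l}$. Then $c:K\to\C$ is a nonzero homomorphism. By \eqref{E:conj}, it lies in the middle term of the inflation-restriction sequence
\[
H^1(\Gamma,\C_\chi)\longrightarrow \mathrm{Hom}(K,\C_\chi)^{\Gamma/K}\longrightarrow H^2(\Gamma/K,\C_\chi).
\]
It suffices to see that the last term is zero. This holds for virtually free groups in characteristic zero. If $\Gamma/K$ is abelian, each of its elements $q$ acts on this term both trivially and by the scalar $\chi(q)$, and $\chi\neq1$.
\end{proof}

\subsection{Synthesis}

\begin{thm}\label{T:infinite}
If $\rho:\pi_1(X)\to\Difffor$ has non-abelian image and its linear part $\lambda$ has infinite image, then there is a pencil $f$ with $\rho(N_f)$ finite.
\end{thm}

\begin{proof}
Lemma \ref{L:cocycle} with $K=\ker\lambda$, followed by Corollary \ref{C:ACM}, gives $l\ge1$ and a pencil $f$ with $\lambda^l(N_f)=1$. Replacing $X$ by $X^\circ$ changes neither the image of $\rho$ nor $\rho(N_f)$, so we may assume that $\pi_1(X)/N_f$ is free.

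Now put $K=N_f\cap\ker\lambda$. It has finite index in $N_f$, and we claim that $\rho(K)=1$. Suppose not. The group $\pi_1(X)/K$ maps onto a free group with finite kernel. This map splits, so the group is virtually free. Lemma \ref{L:cocycle} gives $l'\geq 1$ and a cocycle $c:\pi_1(X)\to\C_{\lambda^{-l'}}$ which is nonzero on $K$. Corollary \ref{C:ACM} gives a pencil $f'$ such that $\lambda^{l'}$ and $c$ are trivial on $N_{f'}$. But $N_{f'}=N_f\supset K$, by Lemma \ref{L:pencil}(1) applied to $\lambda^{ll'}$. This is a contradiction.
\end{proof}

\section{Representations with trivial linear part}

\subsection{Formal vector fields}
Let $U\subset\Difffor$ be the group of elements tangent to the identity. It is the inverse limit of the unipotent Lie groups $U_n$, $n\ge0$, obtained by reducing modulo $z^{n+2}$. Its Lie algebra is
\[
L=\prod_{n\ge1}\C e_n,\qquad e_n=z^{n+1}\frac{\partial}{\partial z},\qquad [e_i,e_j]=(i-j)e_{i+j},
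\]
the bracket being opposite to the usual one on vector fields. The map $\exp:L\to U$ is bijective, $U$ is torsion free, and the kernel of $U_n\to U_{n-1}$ is the central subgroup $\exp(\C e_n)$. Smoothness and derivatives of maps to $U$ or $L$ are understood coefficient by coefficient.

If two nonzero vector fields $a\,\partial/\partial z$ and $b\,\partial/\partial z$ commute, then $(a/b)'=0$. Thus
\begin{equation}\label{E:commute}
\text{any two commuting elements of $L$ are linearly dependent.}
\end{equation}

\begin{lemma}\label{L:normal}
Let $H\subset U$ be a non-abelian group. If a normal subgroup $N$ of $H$ fixes a nonzero $v\in L$ under the adjoint action, then $N=1$. In particular, $H$ fixes no nonzero vector and has trivial center.
\end{lemma}

\begin{proof}
The operator $\Ad(\exp w)-1=e^{\ad w}-1$ has the same kernel as $\ad w$. By \eqref{E:commute}, for nonzero $v$ and $w$, the element $\exp w$ fixes $v$ if and only if $\C w=\C v$. So if $N\neq1$, its fixed space is the line $\C v$. This line is stable under $H$. As $U$ preserves the lowest order term of $v$, the group $H$ fixes $v$. Hence $H\subset\exp(\C v)$ is abelian, a contradiction. For the last assertion, take $N=H$, and then the group generated by a central element $\exp v$.
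\end{proof}

\subsection{A $\partial$-closed connection form}
Write $X=\Xb-D$, where $\Xb$ is a projective manifold of dimension $m$ and $D=\sum D_i$ is a simple normal crossing divisor, possibly empty. Call a smooth form on $X$ \emph{logarithmic} if, locally on $\Xb$, it belongs to the algebra generated by the smooth forms on $\Xb$ and the $dx_i/x_i$, where $x_i$ is an equation of $D_i$. Thus a logarithmic $(1,0)$-form is a smooth section of the vector bundle $\Omega^1_{\Xb}(\log D)$, and a logarithmic $(0,1)$-form is smooth on $\Xb$.

Logarithmic forms make up the Dolbeault complex of $\Omega^\bullet_{\Xb}(\log D)$. By the logarithmic de Rham theorem \cite[3.1.8]{Deligne}, their inclusion in the smooth de Rham complex of $X$ is an isomorphism on cohomology.

\begin{lemma}\label{L:ddbar}
Let $\alpha$ be a smooth $1$-form on $X$ such that $d\alpha$ is logarithmic and $\partial$-closed. Then $\alpha+du$ is logarithmic and $\partial$-closed for some smooth function $u$ on $X$.
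\end{lemma}

\begin{proof}
By the isomorphism above in degrees $2$ and $1$, we may assume that $\alpha$ is logarithmic. Write $\alpha=\theta+\psi$, with $\theta$ of type $(1,0)$ and $\psi$ of type $(0,1)$. The hypothesis says that $\partial\db\theta=\partial\db\psi=0$. The form $\partial\psi$ is smooth on $\Xb$, closed and $\partial$-exact. By the $\partial\db$-lemma it equals $-\partial\db u$ with $u$ smooth on $\Xb$. After adding $du$ to $\alpha$, we have $\partial\psi=0$.

It remains to show that $\sigma=\partial\theta$, which is a holomorphic section of $\Omega^2_{\Xb}(\log D)$, vanishes. We may assume $m\ge2$. The residue of $\theta$ along $D_i$ is a smooth function $r_i$ on $D_i$. Away from the other components, the residue of $\sigma$ is $\pm\partial r_i$, so this form is holomorphic there. Hence $r_i$ is pluriharmonic on the compact manifold $D_i$, and is constant. So $\sigma$ has no residues and is a closed holomorphic form on $\Xb$.

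Let $\kappa$ be a K\"ahler form on $\Xb$ and put $\beta=\bar\sigma\wedge\kappa^{m-2}$. Stokes' formula, applied outside shrinking tubes around $D$, gives
\[
\int_{\Xb}\sigma\wedge\bar\sigma\wedge\kappa^{m-2}=\int_X d(\theta\wedge\beta)=\pm2\pi\sqrt{-1}\,\sum_i r_i\int_{D_i}\beta .
\]
The right side is zero, because $\beta$ has type $(m-2,m)$ and $\dim D_i=m-1$. The left side is a positive multiple of the squared $L^2$ norm of $\sigma$. Thus $\sigma=0$.
\end{proof}

Let $\rho:\pi_1(X)\to U$ be a homomorphism and $\widetilde X$ the universal cover of $X$. A smooth map $s:\widetilde X\to U$ is \emph{equivariant} if $s(\gamma x)=\rho(\gamma)s(x)$. In that case $\omega=s^{-1}ds=\sum\omega_ne_n$ descends to $X$, and it satisfies the Maurer--Cartan equation $d\omega+\frac12[\omega,\omega]=0$.

\begin{prop}\label{P:gauge}
There is an equivariant map $s$ for which all the $\omega_n$ are logarithmic and $\partial$-closed.
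\end{prop}

\begin{proof}
We construct compatible equivariant maps $s_n:\widetilde X\to U_n$ with this property, starting from $U_0=1$. The equivariant lifts of $s_{n-1}$ to $U_n$ are the sections of a principal $(\C,+)$-bundle over $X$, so there is a smooth one, say $t$. Write $t^{-1}dt=\sum_{i<n}\omega_ie_i+\alpha e_n$. By the Maurer--Cartan equation,
\[
d\alpha=-\frac12\sum_{i+j=n}(i-j)\,\omega_i\wedge\omega_j ,
\]
which is logarithmic and $\partial$-closed. Take $u$ as in Lemma \ref{L:ddbar} and set $s_n=t\exp(ue_n)$. This replaces $\alpha$ by $\omega_n=\alpha+du$ and leaves the other coefficients unchanged.
\end{proof}

\subsection{Factorization}

\begin{thm}\label{T:trivial}
If $\rho:\pi_1(X)\to U$ has non-abelian image, then there is a pencil $f$ with $\rho(N_f)=1$.
\end{thm}

\begin{proof}
Take $s$ as in Proposition \ref{P:gauge}. Split $\omega$ into its $(1,0)$-part $\theta=\sum\theta_ne_n$ and its $(0,1)$-part $\psi=\sum\psi_ne_n$. Each $\psi_n$ is smooth on $\Xb$ and $\partial$-closed, so it is the conjugate of a holomorphic $1$-form on $\Xb$. In particular it is closed. As $\partial\omega=0$, the parts of type $(2,0)$ and $(1,1)$ of the Maurer--Cartan equation are
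\begin{equation}\label{E:MC}
[\theta,\theta]=0,\qquad \db\theta+[\psi,\theta]=0 .
\end{equation}

We may assume that $\theta\ne0$. Indeed, if $\theta=0$, apply to $\rho$ and $s$ the automorphism of $U$ given by complex conjugation of coefficients. This preserves $\ker\rho$ and turns $\omega$ into $\sum\overline{\psi_n}\,e_n$. The new coefficients are closed holomorphic forms on $\Xb$, and they are not all zero because $\rho$ is nontrivial.

\smallskip
\emph{Step 1: $\theta$ has rank one.}
Let $\xi=\theta_k$ be the first nonzero coefficient of $\theta$. Since $[\psi,\theta]$ has no term in $e_k$, equation \eqref{E:MC} gives $\db\xi=0$. So $\xi$ is a closed holomorphic section of $\Omega^1_{\Xb}(\log D)$. Let $X^*\subset X$ be the Zariski open set where $\xi\neq0$.

At each point the values of $\theta$ commute, so by \eqref{E:commute} they span at most a line. Hence $\theta=h\,\xi$ on $X^*$, for a smooth function $h=\sum_{n\ge k}h_ne_n$ with $h_k=1$. From $\partial\theta=0$ and \eqref{E:MC} we get
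\begin{equation}\label{E:h}
\partial h\wedge\xi=0,\qquad \db h+[\psi,h]=0 .
\end{equation}
On the preimage of $X^*$ in $\widetilde X$, which is connected, consider the nowhere zero function $v=\Ad(s)h$. Using \eqref{E:h} and $[\theta,h]=0$, we find
\begin{equation}\label{E:v}
v(\gamma x)=\Ad(\rho(\gamma))\,v(x),\qquad dv=\Ad(s)\bigl(dh+[\omega,h]\bigr)=\Ad(s)\,\partial h .
\end{equation}
If $h$ were constant, $v$ would be a constant vector fixed by the image of $\rho$. Lemma \ref{L:normal} excludes this.

\smallskip
\emph{Step 2: a rational first integral of $\xi$.}
Let $h_n$ be the first non-constant coefficient of $h$. By \eqref{E:h}, $\partial h_n$ is a multiple of $\xi$. Also $\db h_n=-\sum_{i+j=n}(i-j)h_j\psi_i$, and the $h_j$ in this sum are constant. Thus
\begin{equation}\label{E:phi}
dh_n=\phi\,\xi+\bar\eta ,
\end{equation}
where $\phi$ is a smooth function on $X^*$ and $\eta$ is a holomorphic $1$-form on $\Xb$. Differentiating gives $d\phi\wedge\xi=0$.

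The function $\phi$ is rational. Near any point of $\Xb$, write $\eta=dw$ with $w$ holomorphic, and put $b=h_n-\bar w$. Then $db=\phi\,\xi$, so $b$ is holomorphic at the points of $X^*$. Now $b\,\xi=\theta_n-\bar w\,\xi$ is a smooth local section of $\Omega^1_{\Xb}(\log D)$. It is holomorphic on a dense open set, hence everywhere. So $b$ is meromorphic, and so is $\phi=db/\xi$. A meromorphic function on $\Xb$ is rational.

The function $\phi$ is not constant. Otherwise $\phi\,\xi+\bar\eta$ is a closed form on $X$, and by \eqref{E:phi} all its periods vanish. Integrating over meridians of $D$ shows that $\phi\,\xi$ has no residues, so it is holomorphic on $\Xb$. Then $\phi\,\xi+\bar\eta$ is a harmonic form on $\Xb$ without periods. It is therefore zero, and $h_n$ is constant, contrary to its choice.

\smallskip
\emph{Step 3: conclusion.}
Let $f$ be the pencil given by the Stein factorization of $\phi$, and let $F$ be the intersection of a general fiber with $X^*$. Since $d\phi\wedge\xi=0$, the form $\xi$ restricts to zero on $F$. By \eqref{E:h}, so does $\partial h$. By \eqref{E:v}, $v$ is constant on each component of the preimage of $F$ in $\widetilde X$, and its value there is fixed by $\rho(N_f)$. Lemma \ref{L:normal} gives $\rho(N_f)=1$.
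\end{proof}

\section{Proof of Theorem \ref{THM:A}}\label{S:proof}

We start with the center. As $G$ is not abelian, $G\cap U$ contains an element $z+cz^{l+1}+\cdots$ with $c\neq0$. By \eqref{E:conj}, whatever commutes with such an element has an $l$-th root of unity as its linear part. So $Z(G)\cap U$ has finite index in $Z(G)$. If $Z(G)\cap U$ were nontrivial, the same remark would show that $G\cap U$ has finite index in $G$. Then $G\cap U$ would be non-abelian with nontrivial center, contradicting Lemma \ref{L:normal}. Hence $Z(G)$ is finite.

Next we find a pencil $f$ on $X$ with $\rho(N_f)$ finite. If $\lambda$ has infinite image, this is Theorem \ref{T:infinite}. Otherwise let $Y\to X$ be the finite Galois cover with $\pi_1(Y)=\ker\lambda$. It is quasi-projective by the Riemann existence theorem, and $\rho(\pi_1(Y))=G\cap U$ is infinite and non-abelian. Theorem \ref{T:trivial} gives a pencil $g$ on $Y$ with $\rho(N_g)=1$. For a deck transformation $\delta$, the group $N_{g\circ\delta}$ is conjugate to $N_g$ in $\pi_1(X)$, so $\rho$ is trivial on it too. By Lemma \ref{L:pencil}(1), the deck group permutes the general fibers of $g$. So $g$ descends to a pencil $f$ on $X$, whose general fiber is the image of a fiber of $g$. Then $N_g$ has finite index in $N_f$, and $\rho(N_f)$ is finite.

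Finally, $A=\rho(N_f)$ is a finite normal subgroup of $G$. Since $U$ is torsion free, $[G,A]\subset A\cap U=1$, so $A\subset Z(G)$. Thus $\rho'$ is trivial on $N_f$. Its image $G/Z(G)$ is infinite, because $G$ is not virtually abelian. By Lemma \ref{L:pencil}(2), $\rho'$ factors through an orbicurve. \qed

\end{document}
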